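\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\za}{\alpha}
\newcommand{\zb}{\beta}
\newcommand{\zg}{\gamma}
\newcommand{\zd}{\delta}
\newcommand{\ze}{\epsilon}
\newcommand{\zs}{\sigma}
\newcommand{\zO}{\Omega}
\newcommand{\zgg}{\tilde\gamma}
\newcommand{\zdd}{\tilde\delta}
\newcommand{\wt}{\mathrm{w}}
\newcommand{\scmp}{\underline{\mathrm{CMP}}\,}
\newcommand{\arcp}{\mathrm{Arc}(\calp)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
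\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Skew group algebras of dimer tree algebras]{On the Cohen-Macaulay type of skew group algebras of dimer tree algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a dimer tree algebra with an admissible action of the group $G$ of order two. Schiffler and Serhiyenko proved that the stable Cohen-Macaulay category of the skew group algebra $AG$ is a 2-cluster category of type $\mathbb{D}$, and that it is modeled by a punctured polygon with a checkerboard pattern. Their proof rests on the corresponding theorem in type $\mathbb{A}$, which is the subject of two earlier papers. We give a short proof that uses none of the results of these papers. We write down the projective resolution of a single simple $A$-module and show that this module generates the stable category. The rest follows from Auslander-Reiten theory and the recognition theorem of Keller and Reiten.
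\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{dimer tree algebra} $A$ is the Jacobian algebra of a quiver obtained by gluing oriented cycles along arrows in the pattern of a tree. These algebras were introduced by Schiffler and Serhiyenko in \cite{SS1}. They are Gorenstein of dimension at most one and in general of wild representation type. The quiver determines an even integer $2N$, the \emph{total weight}, and a checkerboard pattern in a $2N$-gon $\cals$, formed by one \emph{radical line} for each vertex. The main result of \cite{SS1,SS2} identifies the stable Cohen-Macaulay category $\scmp A$ with the category of 2-diagonals of $\cals$, and hence with the 2-cluster category of type $\mathbb{A}_{N-2}$.

Suppose that the group $G=\{1,\zs\}$ acts admissibly on $A$. The main theorem of \cite{SS3} states that there are equivalences
\begin{equation}\label{eq main}
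\scmp AG\ \cong\ \arcp\ \cong\ \calc^2_{\mathbb{D}_{(N+1)/2}},
\end{equation}
where $\arcp$ is the category of 2-arcs in a punctured $N$-gon $\calp$. Under the first equivalence, the radical lines of $\calp$ correspond to the radicals of the projective modules and the rotation of $\calp$ to the syzygy functor. Moreover, the crossings of a 2-arc with the radical lines give a projective presentation of its module. In this paper, we give a new proof of all these statements, see Theorems~\ref{thm D} and~\ref{thm checkerboard}.

The proof in \cite{SS3} starts from the theorem in type $\mathbb{A}$. That theorem is obtained in \cite{SS2}, building on \cite{SS1}, by reducing the quiver to a single cycle through a sequence of mutations and singular equivalences. The admissible actions are then classified, followed through the construction of $\cals$, and compared with an action on the 2-cluster category. The later paper \cite{SS4} studies how these categories change when a vertex is removed, and takes their type from the earlier papers.

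Our proof needs none of these steps. It is based on one module, the radical $X$ of the projective at a vertex of valence two, and it has three parts.
\begin{enumerate}
\item The resolution of $X$ runs once around the boundary of $\cals$, and its $n$-th term is given by the radical lines that end at the $n$-th vertex. Moreover, $X$ generates $\scmp A$. Both facts are read off from a basis of $A$ in section~\ref{sect resolution}.
\item For any object $Y$, record the degrees $n$ in which $\Hom(X,Y[n])$ is nonzero. Starting from $X$ and forming Auslander-Reiten triangles, we find in section~\ref{sect A} that an indecomposable object has exactly two such degrees modulo $2N$. They are the endpoints of its 2-diagonal.
\item Two opposite fans of 2-diagonals induce a cluster-tilting object over $AG$ whose endomorphism algebra is hereditary of type $\mathbb{D}$. The theorem of Keller and Reiten \cite{KR2} then gives a triangle equivalence in section~\ref{sect D}, and the geometric model follows by adjunction in section~\ref{sect checkerboard}.
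\end{enumerate}
The results that we quote are listed in sections~\ref{sect recollections} and~\ref{sect arcs}. None of them is about dimer tree algebras, and from \cite{SS1,SS2,SS3} we take only the definitions. Part (2) uses the action of $G$, so we do not reprove \cite{SS2} for algebras without symmetry. We point out that the action must preserve the potential. This hypothesis is implicit in \cite{SS3}, and the theorem fails without it, see Remark~\ref{rem sign}.

Several of the ideas have appeared before. The resolution is an analogue of Green's walk around a Brauer tree \cite{Gr}, and when all cycles are triangles, explicit resolutions of all syzygies are given in \cite{SS1}. Our basis refines the fact that $A$ is schurian \cite[Corollary 3.31]{SS1}, and it uses a perfect matching attached to a vertex, as in \cite{MS,CKP}. Part (2) is a form of the method of subadditive functions of Happel, Preiser and Ringel \cite{HPR}. Holm and J{\o}rgensen \cite{HJ} used the recognition theorem to identify stable categories of self-injective algebras with higher cluster categories. Le Meur \cite{LM} transferred invariant cluster-tilting objects with hereditary endomorphism algebra to skew group algebras, in the setting of ordinary cluster categories.

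\section{Recollections}\label{sect recollections}

Let $\kb$ be an algebraically closed field of characteristic different from 2. Modules are finitely generated right modules, and $P(x)$, $S(x)$ denote the indecomposable projective and the simple module at a vertex $x$. Paths are composed from left to right, so a path from $x$ to $y$ defines a morphism $P(y)\to P(x)$ by left multiplication. We write $\hom=\dim\Hom$, and we let $\iota(V,Y)$ be $1$ if $V\cong Y$ and $0$ otherwise.

\subsection{Cohen-Macaulay modules over Jacobian algebras}
Let $\Lambda$ be a finite dimensional Jacobian algebra. By \cite{Am,KR1}, it is Gorenstein of dimension at most one, and $\scmp\Lambda$ is a Hom-finite algebraic triangulated category which is 3-Calabi-Yau, that is, $D\Hom(V,Y)\cong\Hom(Y,V[3])$ naturally. We identify it with the singularity category of $\Lambda$ \cite{Bu}. Thus every module is an object of $\scmp\Lambda$, projective and injective modules are zero, $\zO=[-1]$, and $\rad P(x)\cong S(x)[-1]$. The symbol $\Hom$ always refers to this category. We use two standard facts from \cite{Bu}.
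\begin{itemize}
\item[(C1)] For all modules $M,M'$, the map $\Ext^1_\Lambda(M,M')\to\Hom(M,M'[1])$ is surjective.
\item[(C2)] Let $P_\bullet$ be an exact complex of projective modules with radical differentials, and let $M=\coker(P_1\to P_0)$. Then $P(x)$ has multiplicity $\hom(M,S(x)[n])$ in $P_n$, for all $n\in\mathbb{Z}$. Every Cohen-Macaulay module without projective summands is of this form.
\end{itemize}
By \cite{RV}, every indecomposable object $Y$ starts an Auslander-Reiten triangle
\[Y\to E_Y\to Y[-2]\xrightarrow{\ w\ } Y[1],\]
so $\tau=[2]$. If $V$ is indecomposable, then $\Hom(w,V)$ has rank $\iota(V,Y[1])$. Hence the long exact sequence gives
\begin{equation}\label{eq mesh}
\hom(E_Y,V)=\hom(Y,V)+\hom(Y[-2],V)-\iota(V,Y)-\iota(V,Y[1]).
\end{equation}

\subsection{2-cluster categories}
The 2-cluster category of a Dynkin quiver $\Delta$ is the orbit category $\calc^2_\Delta=\cald^b(\mathrm{mod}\,\kb\Delta)/\tau^{-1}[2]$. We use the conventions $\mathbb{D}_3=\mathbb{A}_3$ and $\mathbb{D}_2=\mathbb{A}_1\sqcup\mathbb{A}_1$.

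\begin{thm}\cite[Section 4.2]{KR2}\label{thm KR}
Let $T$ be an object of a Hom-finite algebraic 3-Calabi-Yau category $\calc$ such that
\[\add T=\{Z\mid \Hom(T,Z[1])=\Hom(T,Z[2])=0\},\qquad \Hom(T,T[-1])=0,\qquad \End T\cong\kb\Delta.\]
Then there is a triangle equivalence $\calc^2_\Delta\to\calc$ that sends $\kb\Delta$ to $T$.
\end{thm}

\subsection{Dimer tree algebras}
A \emph{dimer tree quiver} $Q$ is a polygon dissected by non-crossing diagonals, whose sides and diagonals are oriented so that every \emph{face} is an oriented cycle. The sides are the \emph{boundary arrows} and the diagonals are the \emph{interior arrows}. This restates the definition in \cite{SS1}. Indeed, the tree condition there says that the chordless cycles glue to a dissected polygon, and the condition that the boundary arrows form a simple cycle says that no two vertices of this polygon are identified.

The \emph{dimer tree algebra} $A$ is the Jacobian algebra of a potential $W$ that is a linear combination of all faces with nonzero coefficients. The dual graph is a tree, so we can change the coefficients at will by rescaling arrows, one face at a time. With alternating signs, the relations are as follows. For an arrow $\zb$ in a face, let $\bar\zb$ be the complementary path in that face. If $\zb$ is interior, its two complementary paths are equal. If $\zb$ is a boundary arrow, then $\bar\zb=0$.

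The \emph{cycle path} of a boundary arrow $\zb_0$ is the path
\begin{equation}\label{eq cycle path}
x_0\xrightarrow{\ \zb_0\ }x_1\xrightarrow{\ \zb_1\ }\cdots\xrightarrow{\ \zb_m\ }x_{m+1}\qquad(m\ge1)
\end{equation}
in which $\zb_l$ is the successor of $\zb_{l-1}$ in a face $C_l$, we have $C_{l+1}\ne C_l$, and $\zb_m$ is the next boundary arrow reached. The \emph{weight} $\wt(\zb_0)$ is $2$ if $m$ is odd and $1$ if $m$ is even.

Draw the dual tree, with a leaf for each boundary arrow, so that at every face the edges follow the order of the arrows in the same sense of rotation. The cycle paths then make up the walk around this plane tree. Hence we can number the boundary arrows periodically as $\za_k$, $k\in\mathbb{Z}$, so that the cycle path of $\za_{k+1}$ ends with $\za_k$. The sum of the weights over one period is the \emph{total weight} $2N$. It is even, because weight 1 occurs exactly when $C_1$ and $C_m$ have opposite orientations in $Q$.

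An \emph{ear} is a vertex of valence two. Ears exist, and we choose the numbering so that $\za_0$ starts at an ear $o$.

\subsection{The checkerboard polygon}
Let $\cals$ be a regular polygon with vertex set $\mathbb{Z}/2N$ in clockwise order, and let $R$ be the rotation $n\mapsto n+1$. Put $n_0=0$ and $n_k=n_{k-1}+\wt(\za_k)$. Write the source of $\za_k$ at the vertex $n_k$ of $\cals$, and its target at the vertex $n_k+1$. Every vertex $x$ of $Q$ is written twice, and the \emph{radical line} $\rho(x)$ joins its two positions. For example, $\rho(o)=(0,3)$.

These are the radical lines of the checkerboard pattern of \cite[Section 3]{SS1}. In that pattern, the lines of the two ends of $\za_k$ cut off a shaded triangle on the boundary. Between two consecutive triangles lies the white region of a cycle path, which meets the boundary in an edge if the weight is 2 and in a vertex if it is 1. Only the endpoints of the lines matter for us.

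A \emph{2-diagonal} joins two non-adjacent vertices of opposite parity, and it is oriented from its odd end to its even end. Let $e(\zg,\zd)$ be $1$ if $\zg$ crosses $\zd$ from left to right, and $0$ otherwise. This number is invariant under $R$. For $\zg=(0,c)$, it is $1$ if and only if the odd end of $\zd$ lies strictly between $0$ and $c$ and the even end strictly between $c$ and $2N$.

\subsection{Skew group algebras}
An action of $G=\{1,\zs\}$ on $A$ is \emph{admissible} if it is induced by a nontrivial involution of $Q$ that fixes a vertex and preserves $W$. The last condition holds, for example, when all coefficients of $W$ are 1. Let $B$ be the basic algebra of $AG$. We identify $B$-modules with $AG$-modules. By \cite[Corollary 2.7]{AP}, the algebra $B$ is Jacobian. It has one vertex for each orbit $\{x,\zs x\}$ of size two, and two vertices $x^\pm$ for each fixed vertex $x$.

The induction functor $F$ and the restriction functor $H$ are exact, preserve projectives, and are adjoint on both sides. Moreover, $HF\cong1\oplus\zs$, and the identity functor is a summand of $FH$ \cite[Section 1]{RR}. They induce triangle functors between $\scmp A$ and $\scmp B$ with the same properties. If $\zs x\neq x$, then $FS(x)$ is the simple module at the orbit of $x$. If $\zs x=x$, then $FS(x)=S(x^+)\oplus S(x^-)$ and $HS(x^\pm)=S(x)$.

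\begin{remark}\label{rem sign}
In \cite{SS3} the potential is written with alternating signs, so that a permutation of the arrows sends $W$ to $-W$. However, that paper applies \cite{AP}, and the algebra $B$ computed in its section 7.1 is the one given by an invariant potential. The distinction matters. Let $Q$ consist of two triangles $\za\zb\zg$ and $\za\zb'\zg'$, so that $N=3$, and let $\zs$ exchange them. For $W=\za\zb\zg-\za\zb'\zg'$, the algebra $B$ has arrows $\za^\pm,\zb^\pm,\zg^\pm$ and relations $\za^\pm\zb^\pm=\zb^\pm\zg^\mp=\zg^\pm\za^\pm=0$. Then $\zO^3(\za^+B)\cong\za^-B\not\cong\za^+B$, whereas $[3]$ fixes every object of $\calc^2_{\mathbb{D}_2}$.
\end{remark}

\section{A periodic resolution over a dimer tree algebra}\label{sect resolution}

The group plays no role in this section, and we use the relations given by alternating signs. Note that the cycle around a face is zero in $A$, at any base point $x$. Indeed, the cycles of two faces that share an arrow at $x$ are equal, and some face contains a boundary arrow at $x$.

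\subsection{The paths ending at a vertex}\label{sect paths}
Fix a vertex $z$ and an arrow $\omega$ ending at $z$. The \emph{entrance} of a face $C$ is its arrow nearest to $\omega$ in the dual tree. Unless it is $\omega$, the entrance also lies in a face nearer to $\omega$, the \emph{parent} of $C$. The vertices of $C$ that are not on the entrance are \emph{new} in $C$. Every vertex that is not on $\omega$ is new in exactly one face.

Moving away from $\omega$, we \emph{mark} exactly one arrow in each face, and we declare each vertex \emph{live} or \emph{dead}, by the following rules.
\begin{itemize}
\item[(R1)] The arrow $\omega$ is unmarked, and both its ends are live.
\item[(R2)] If the entrance of $C$ is not marked, then its successor in $C$ is marked.
\item[(R3)] A new vertex of $C$ is live if and only if the source of the entrance is live and the vertex is not the target of a marked boundary arrow of $C$.
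\end{itemize}
We also define a path $p_x$ from each vertex $x$ to $z$. For the ends of $\omega$, take $e_z$ and $\omega$. If $x$ is new in $C$, go along $C$ to the source $a$ of the entrance and then follow $p_a$. Finally, call an arrow \emph{mixed} if exactly one of its ends is live.

\begin{lemma}\label{lem basis}
{\rm(a)} If $\zb\colon x\to y$ is an arrow, then $\zb p_y=0$ if $\zb$ is marked, and $\zb p_y=p_x$ otherwise.

{\rm(b)} The paths $p_x$ with $x$ live form a basis of $Ae_z$, and $p_x=0$ if $x$ is dead.

{\rm(c)} The mixed boundary arrows split into disjoint pairs. Each pair consists of the first and the last arrow of a cycle path \eqref{eq cycle path} in which $\zb_l$ is marked, and $x_l$ is live, exactly when $l$ is even.
\end{lemma}

\begin{proof}
We work at first without completing the path algebra. By induction on the faces, we prove (a), the vanishing of $p_x$ for dead $x$, and the statement
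\begin{itemize}
\item[$(*)$] an unmarked arrow with live source has a live target.
\end{itemize}
Let $C$ be the face $a\xrightarrow{\ze}b\xrightarrow{\zb}c\to\cdots\to a$ with entrance $\ze$. The arrows starting at new vertices are unmarked and satisfy (a) and $(*)$ by definition. If $a$ is dead, then $p_x=0$ for all new $x$. It remains to consider $\zb$ and $c$. If $\ze$ is marked, then $\bar\ze$ is equal to a path of unmarked arrows in the parent. Hence $\zb p_c=\bar\ze p_a=p_b$, and if $b$ is live, then so are $a$ and $c$. If $\ze$ is unmarked, then $\zb$ is marked and $p_a=\ze p_b$, so $p_c=\bar\zb p_b$. Hence $\zb p_c=0$, and $p_c=0$ if $\zb$ is a boundary arrow. This completes the induction.

By (a), the $p_x$ span $Ae_z$. A nontrivial cycle at $z$ is equal to $0$ or to $e_z$, and the latter is impossible because the relations lie in the ideal generated by the arrows. Since $z$ is arbitrary, all long paths vanish, and completion does not change the algebra.

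Now take a vector space with basis $v_x$, for $x$ live. Let an arrow $x\to y$ send $v_y$ to $v_x$ if it is unmarked and $x$ is live, and let it act as zero otherwise. By $(*)$, a path from $x$ to $y$ acts by the same rule, where a path is called unmarked if all its arrows are. If $\zb$ is unmarked, then every $\bar\zb$ contains a marked arrow and acts as zero. If $\zb$ is marked, then its complementary paths are unmarked and act in the same way. They act as zero if $\zb$ is a boundary arrow, because its target is then dead. So we have a left $A$-module, in which $p_xv_z=v_x$ for $x$ live. This proves (b).

For (c), consider $C$ again. Suppose that $\ze$ is mixed. Then either $\ze$ is marked, or $a$ is dead by $(*)$. In both cases, all new vertices have the same status as $a$. So the mixed arrows of $C$ are $\ze$ and $\zb$, and exactly one of them is marked. Suppose that $\ze$ is not mixed. Then $C$ has no mixed arrow, unless $\zb$ is a marked boundary arrow with live source. In that case the mixed arrows of $C$ are $\zb$ and its successor. Since $\omega$ is not mixed, it follows that the mixed arrows form cycle paths that have no arrow in common, start with a marked arrow with live source, and alternate as claimed.
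\end{proof}

\subsection{The complex}
Consider a cycle path \eqref{eq cycle path}. Write $C_l=\zb_{l-1}\zb_lu_l$, where $u_l$ is a nontrivial path from $x_{l+1}$ to $x_{l-1}$. The relations give
\[\zb_1u_1=0,\qquad u_l\zb_{l-1}=\zb_{l+1}u_{l+1}\quad(1\le l<m),\qquad u_m\zb_{m-1}=0.\]
Let $U=\cdots u_5u_3u_1$ and $V=\cdots u_6u_4u_2$ be the products of all $u_l$ of odd and of even index. Moving an arrow through these products, we obtain
\begin{equation}\label{eq UV}
\begin{array}{ll}
U\zb_0=0=\zb_mU&\text{if $m$ is odd,}\\[2pt]
U\zb_0=\zb_mV\quad\text{and}\quad\zb_{m-1}U=0=V\zb_1\quad&\text{if $m$ is even.}
\end{array}
\end{equation}

Let $K_k$ be the two-term complex of projective modules given by the arrow $\za_k$, placed in homological degrees $n_k+1$ and $n_k$. If \eqref{eq cycle path} is the cycle path of $\za_{k+1}$, then
\[K_{k+1}=\big(P(x_1)\xrightarrow{\zb_0}P(x_0)\big)\qquad\text{and}\qquad K_k=\big(P(x_{m+1})\xrightarrow{\zb_m}P(x_m)\big).\]
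Define a map $\phi_k\colon K_{k+1}\to K_k$ of degree $-1$ by the components
\[
\begin{array}{ll}
U\colon P(x_0)\to P(x_{m+1})&\text{if $m$ is odd,}\\[2pt]
U\colon P(x_0)\to P(x_m)\quad\text{and}\quad -V\colon P(x_1)\to P(x_{m+1})\quad&\text{if $m$ is even.}
\end{array}
\]
Let $P_\bullet=\bigoplus_kK_k$, with the map $d=\sum_k(\za_k+\phi_k)$. It is periodic of period $2N$, and $d$ is radical. The term $P_n$ has one summand $P(x)$ for each end of a radical line $\rho(x)$ at the vertex $n$.

\begin{prop}\label{prop complex}
$P_\bullet$ is an exact complex. If $\za_k$ starts at an ear $x$, then $\rad P(x)$ is the cokernel of $d\colon P_{n_k+2}\to P_{n_k+1}$.
\end{prop}

\begin{proof}
By \eqref{eq UV}, the map $\phi_k$ anticommutes with the differentials of $K_{k+1}$ and $K_k$. Let primes refer to the cycle path of $\za_k$, so that $C_1'=C_m$. Then $u_1'$ ends with $\zb_{m-1}$, and $u_m$ starts with $\zb_1'$. Up to sign, the possible components of $\phi_{k-1}\phi_k$ are $U'U$ with $m$ even, and $V'U$ or $V'V$ with $m'$ even and the second factor starting with $u_m$. They vanish because $\zb_{m-1}U=0$ and $V'\zb_1'=0$, respectively. Thus $d^2=0$.

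Fix $z$ and use Lemma~\ref{lem basis}. The complex $P_\bullet e_z$ has a filtration with factors $K_ke_z$, which is finite in each degree. If both ends of $\za_k$ are dead, then $K_ke_z=0$. If both are live, then $\za_k$ is unmarked and $K_ke_z$ is exact. The remaining factors are one-dimensional, and they come in the pairs $K_{k+1}e_z$, $K_ke_z$ given by part (c) of the lemma. For such a pair and odd $l$, the marked arrow of $C_l$ is $\zb_{l-1}$. Hence $U$ is unmarked, and it starts at a live vertex. Therefore $Up_{x_0}\neq0$, and the subquotient formed by the pair is exact. It follows that $P_\bullet$ is exact.

If $\za_k$ starts at an ear $x$, then $\za_{k+1}$ is the only arrow ending at $x$. Its cycle path has $m=1$, and the map $P_{n_k+2}\to P_{n_k+1}$ is $u_1$. Since $\za_ku_1$ is the only defining relation that starts at $x$, the cokernel is $\za_kA=\rad P(x)$.
\end{proof}

From now on, let $X=\rad P(o)$. The proposition shows that $X[2N]\cong X$, and that
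\begin{equation}\label{eq ears}
\rad P(x)\cong X[-n_k]\qquad\text{if $\za_k$ starts at an ear $x$.}
\end{equation}

\subsection{A generator}

\begin{prop}\label{prop generation}
Every object of $\scmp A$ is obtained from $X$ by finitely many shifts and cones.
\end{prop}

\begin{proof}
It suffices to obtain the simple modules. Let $Q'$ be the union of the faces in a subtree of the dual tree, and assume that we have obtained all simples outside $Q'$. We show that we obtain $S(x)$ for every vertex $x$ that lies on only one face of $Q'$. The result then follows by starting with $Q'=Q$ and removing one leaf of the subtree at a time.

Let $\ze$ and $\zb_0$ be the arrows of $Q'$ that end and start at $x$. If both are boundary arrows of $Q$, then $x$ is an ear and \eqref{eq ears} applies. Otherwise, we claim that $S(x)$ is obtained in $\cald^b(\mathrm{mod}\,A)$ from projectives, injectives and simples outside $Q'$. This claim is self-dual, so we may assume that $\zb_0$ is interior. Continue $\zb_0$ away from $Q'$, by the rule for cycle paths, until a boundary arrow $\zb_m$ is reached. We use the notation $x_l,C_l,u_l,V$ as before, with $x_0=x$.

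Let $z$ be a vertex of $Q'$, and choose $\omega$ in $Q'$. By (R2), the arrow $\zb_0$ is marked if and only if $\omega=\ze$, that is, $z=x$. In that case $x_0$ and $x_1$ are live. The entrance of $C_l$ is $\zb_{l-1}$, so the $\zb_l$ are alternately marked and unmarked. By (R3), the vertex $x_{l+1}$ has the same status as $x_{l-1}$, except that $x_{m+1}$ is dead when $\zb_m$ is marked.

If $m$ is odd, it follows that $x_{m+1}$ is live only for $z=x$. So $S(x)$ is the only composition factor of $P(x_{m+1})$ in $Q'$, and it occurs once. If $m$ is even, consider $V\colon P(x_1)\to P(x_{m+1})$. For $z\ne x$, the path $V$ is unmarked and its ends have the same status, so the map is bijective at $z$. For $z=x$, the vertex $x_1$ is live and $x_{m+1}$ is dead. So $S(x)$ is the only composition factor in $Q'$ of the homology of the cone, and it occurs once. In both cases the claim follows.
\end{proof}

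\section{The syzygy category of a dimer tree algebra with $G$-action}\label{sect A}

For an object $Y$ of $\scmp A$, define a function on the vertices of $\cals$ by
\[h_Y(n)=\hom(X,Y[n]).\]
For a line $\zg$ in $\cals$, we write $h_Y=\zg$ if $h_Y$ is the sum of the indicator functions of the two ends of $\zg$. Applying $\zO$ to $Y$ rotates $h_Y$ by $R$. By (C2) and Proposition~\ref{prop complex}, we have
\begin{equation}\label{eq radical}
h_{\rad P(x)}=\rho(x),\qquad\text{and in particular}\qquad h_X=(0,3).
\end{equation}

\begin{lemma}\label{lem parity}
If $Y\ne0$, then $h_Y$ is nonzero at some even vertex and at some odd vertex.
\end{lemma}

\begin{proof}
The sum $\sum_n(-1)^nh_Y(n)$ is additive on triangles, because the long exact sequence has even period. It vanishes on $X$, and hence on all objects by Proposition~\ref{prop generation}. The same proposition shows that $h_Y=0$ implies $Y=0$.
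\end{proof}

In particular, $Y$ is indecomposable whenever $h_Y$ is a line. Put $Y_0=0$ and $Y_1=X$. As long as $Y_s\neq0$, we define $Y_{s+1}$ by
\begin{equation}\label{eq knit}
E_{Y_s}\cong Y_{s-1}[-2]\oplus Y_{s+1}.
\end{equation}

\begin{lemma}\label{lem knit}
The $Y_s$ are well defined, and $h_{Y_s}=(0,2s+1)$ if $Y_s\neq0$. For every indecomposable object $V$ and every $s$ for which $Y_s$ is defined,
\begin{equation}\label{eq hom}
\hom(Y_s,V)=\sum_{j=0}^{s-1}h_V(2j)\;-\;\sum_{t=1}^{s-1}\ \sum_{n=-1}^{2(s-t-1)}\iota(V,Y_t[-n]).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $h_{Y_t}=(0,2t+1)$ for $1\le t\le s$, so that these objects are indecomposable. If $s\ge2$, there is an irreducible morphism $Y_s\to Y_{s-1}[-2]$, so \eqref{eq knit} defines $Y_{s+1}$. By duality, $h_Y(n)=\hom(Y,X[3-n])$, and thus \eqref{eq mesh} gives
\[h_{E_Y}(n)=h_Y(n)+h_Y(n-2)-\iota(Y,X[3-n])-\iota(Y,X[2-n]).\]
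For $Y=Y_s$, the first two terms count the vertices $0,\,2s+1,\,2,\,2s+3$. The vertices $2$ and $2s+1$ are removed by the last two terms if $s=1$, and they belong to the summand $Y_{s-1}[-2]$ if $s\ge2$. Hence $h_{Y_{s+1}}\le(0,2s+3)$ pointwise. By Lemma~\ref{lem parity}, either equality holds or $Y_{s+1}=0$.

Let $g_s(V)=\hom(Y_{s+1},V)-\hom(Y_s[-2],V)$. Then $g_0(V)=h_V(0)$, and \eqref{eq mesh} reads
\[g_s(V)=g_{s-1}(V)-\iota(V,Y_s)-\iota(V,Y_s[1]).\]
Substituting this into the telescoping sum $\hom(Y_s,V)=\sum_{j=0}^{s-1}g_{s-1-j}(V[2j])$ gives \eqref{eq hom}.
\end{proof}

\begin{lemma}\label{lem all}
Every indecomposable object $V$ is a shift of some $Y_t$.
\end{lemma}

\begin{proof}
Suppose not. After a shift, we may assume that $h_V(0)>0$. Then \eqref{eq hom} gives $\hom(Y_s,V)\ge s/N$. So the sequence $Y_1,Y_2,\dots$ never reaches zero, and these dimensions are unbounded. On the other hand, $\hom(Y_s,X[n])=h_{Y_s}(3-n)\le1$ for all $s$ and $n$. By Proposition~\ref{prop generation}, $\hom(Y_s,V)$ is therefore bounded, a contradiction.
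\end{proof}

From now on, $A$ carries an admissible $G$-action.

\begin{thm}\label{thm A}
The integer $N$ is odd, say $N=2r+1$. The rule $h_{M_\zg}=\zg$ defines a bijection $\zg\mapsto M_\zg$ from the 2-diagonals of $\cals$ to the isomorphism classes of indecomposable objects of $\scmp A$. It satisfies
\[M_{\rho(x)}=\rad P(x),\qquad \zO M_\zg=M_{R\zg},\qquad \zs M_\zg=M_{R^N\zg},\qquad\hom(M_\zg,M_\zd[1])=e(\zg,\zd).\]
\end{thm}

\begin{proof}
The involution $\zs$ permutes the cycle paths, so it shifts the periodic sequence $(\za_k)$ and preserves weights. It does not fix all boundary arrows, since it is nontrivial. Hence it shifts by half a period, and $\rho(\zs x)=R^N\rho(x)$ for all $x$. By \eqref{eq ears}, we have $\zs X=\rad P(\zs o)\cong X[N]$. Induction with \eqref{eq knit} gives $\zs Y_s\cong Y_s[N]$ and $Y_s[2N]\cong Y_s$ for all $s$.

Let $i$ be a fixed vertex, and let $r\ge 1$ be minimal such that $S(i)$ is a shift of $Y_r$. Then $Y_r\cong\zs Y_r\cong Y_r[N]$. So $(0,2r+1)$ is a diameter, that is, $2r+1\equiv N\pmod{2N}$, and $N$ is odd. Since $Q$ has no loops, (C1) gives $\Hom(Y_r,Y_r[1])=0$. For $s=r$ and $V=Y_r[1]$, the double sum in \eqref{eq hom} vanishes by the minimality of $r$. Thus $h_{Y_r}$ vanishes at $1,3,\dots,2r-1$. As $h_{Y_r}(N)=1$, we conclude that $2r+1=N$.

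The object $E_{Y_r}\cong Y_{r-1}[-2]\oplus Y_{r+1}$ is invariant under $[N]$. Neither summand is invariant unless it is zero, because $(0,N\pm2)$ is not a diameter. Hence $Y_{r+1}\cong Y_{r-1}[N-2]$. So the shifts of $Y_1,\dots,Y_r$ are closed under taking summands of middle terms of Auslander-Reiten triangles. By Lemma~\ref{lem all}, they are all the indecomposable objects. The 2-diagonals are the rotations of the lines $(0,2s+1)$ with $1\le s\le r$. Such a line has $2N$ distinct rotations if $s<r$, and $N$ if $s=r$. Since $Y_s[2N]\cong Y_s$ and $Y_r[N]\cong Y_r$, we obtain the bijection and the first three formulas.

Finally, let $s\le r$ and $V=M_\zd$ in \eqref{eq hom}, and let $I=\{-1,0,\dots,2s-1\}$. The first sum is $1$ if the even end of $\zd$ lies in $I$, and $0$ otherwise. The double sum is $1$ if both ends lie in $I$, and $0$ otherwise. Therefore
\begin{equation}\label{eq hammock}
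\hom(Y_s,M_\zd)=\begin{cases}1&\text{if the even end of $\zd$ lies in $I$ and the odd end does not,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Replacing $\zd$ by $R^{-1}\zd$ gives the last formula for $\zg=(0,2s+1)$, and it follows for all $\zg$ by rotation.
\end{proof}

\section{The syzygy category of the skew group algebra}\label{sect D}

\begin{thm}\label{thm D}
Let $A$ be a dimer tree algebra of total weight $2N$ with an admissible $G$-action. Then there is a triangle equivalence
\[\calc^2_{\mathbb{D}_{(N+1)/2}}\longrightarrow\scmp AG\]
that sends the path algebra to $T=FY_1\oplus\dots\oplus FY_r$.
\end{thm}

\begin{proof}
We check the hypotheses of Theorem~\ref{thm KR}. By adjunction,
\begin{equation}\label{eq adjunction}
\Hom(FY_s,FY_t[n])\cong\Hom(Y_s,Y_t[n])\oplus\Hom(Y_s,\zs Y_t[n]).
\end{equation}
For $1\le t\le r$, the objects $Y_t$ and $\zs Y_t$ correspond to $(0,2t+1)$ and $(N,N+2t+1)$. These 2-diagonals do not cross, and they cut $\cals$ into quadrilaterals. By Theorem~\ref{thm A} and duality, \eqref{eq adjunction} vanishes for $n=1,2$. It also vanishes for $n=-1$, by \eqref{eq hammock}, because $Y_t[-1]$ has odd end $1\in I$ and $\zs Y_t[-1]$ has even end $N+1\notin I$.

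Suppose that $\Hom(T,Z[n])=0$ for $n=1,2$. Since $F\zs\cong F$, adjunction shows that the 2-diagonal of any indecomposable summand of $HZ$ crosses none of the above. It is therefore one of them, since a diagonal of a quadrilateral joins vertices of the same parity. Thus $FHZ$, and with it $Z$, lies in $\add T$.

It remains to compute $\End T$. By \eqref{eq hammock}, $\hom(Y_s,Y_t)$ is $1$ if $s\le t$ and $0$ if $s>t$, and $\Hom(Y_s,\zs Y_t)=0$ if $t<r$. For $s<t$, a morphism $Y_s\to Y_t$ factors through $E_{Y_s}$. As $\Hom(Y_{s-1}[-2],Y_t)=0$, it factors through $Y_{s+1}$. Hence the composition of nonzero morphisms $Y_1\to Y_2\to\dots\to Y_r$ is nonzero.

Since $Y_r$ is a shift of $S(i)$, we have $FY_r=L^+\oplus L^-$ with $HL^\pm\cong Y_r$. By \eqref{eq adjunction}, the algebra $\End FY_r$ has dimension two, so it is $\kb\times\kb$. Also $\Hom(FY_s,L^\pm)\cong\Hom(Y_s,Y_r)$. Together with \eqref{eq adjunction}, this shows that the Hom spaces between the summands of $T$ have the same dimensions as in the path category of
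\begin{equation}\label{eq section}
FY_1\to FY_2\to\dots\to FY_{r-1}\to L^\pm,
\end{equation}
where the last arrow stands for two arrows. The compositions along both maximal paths are nonzero, because the adjunction is natural. Thus $\End T$ is a path algebra of type $\mathbb{D}_{r+1}$.
\end{proof}

\section{The checkerboard pattern of the punctured polygon}\label{sect checkerboard}

\subsection{2-arcs and crossings}\label{sect arcs}
We recall the model of \cite{BM2,SS3}. The punctured polygon $\calp$ is the quotient of $\cals$ by $R^N$, and its vertex set is $\mathbb{Z}/N$. Each pair $\{\zg,R^N\zg\}$ of 2-diagonals that are not diameters gives one \emph{2-arc} $\zgg$, of the form $(a,a+2s+1)$ with $1\le s<r$. Each diameter gives two 2-arcs, the \emph{loops} $(a,a)^\pm$.

A \emph{2-pivot} moves one endpoint of a 2-arc two steps clockwise. The translation $\tau$ subtracts 2 from both endpoints and keeps the sign. This defines a translation quiver of the form $\mathbb{Z}\mathbb{D}_{r+1}/\tau^N$, with the section
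\begin{equation}\label{eq arcs}
(0,3)\to(0,5)\to\dots\to(0,N-2)\to(0,0)^\pm.
\end{equation}
Its mesh category is $\arcp$. By Baur and Marsh \cite{BM2} (and \cite{BM1} if $N=3,5$), there is an equivalence $\arcp\to\calc^2_{\mathbb{D}_{r+1}}$ that identifies this translation quiver with the Auslander-Reiten quiver. After an automorphism of the translation quiver, it sends \eqref{eq arcs} to the indecomposable projective modules over the path algebra.

The rotation $R$ adds 1 to both endpoints of a 2-arc. It keeps the sign of a loop if $(N+1)/2$ is even and changes it otherwise. The radical lines $\tilde\rho(x)$ of $\calp$, indexed by the vertices of $B$, are the images of the radical lines of $\cals$. In particular, a fixed vertex $x$ gives two loops, one for $x^+$ and one for $x^-$.

If $\zgg$ and $\zdd$ are not both loops, then $e(\zgg,\zdd)$ is the number of points at which $\zgg$ crosses $\zdd$ from left to right, with orientations taken from a fundamental domain in $\cals$. The rotation $R^N$ preserves the direction of crossings, so
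\begin{equation}\label{eq lifts}
e(\zgg,\zdd)=\tfrac12\sum e(\zg,\zd),
\end{equation}
where the sum runs over all lifts $\zg$ of $\zgg$ and $\zd$ of $\zdd$. For two loops and $0\le t<N$, one sets
\begin{equation}\label{eq loops}
e\big((a,a)^\eta,(a-2t,a-2t)^{\eta'}\big)=\begin{cases}1&\text{if $1\le t\le r$ and $\eta'=(-1)^{t-1}\eta$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{The geometric model}

\begin{thm}\label{thm checkerboard}
Let $A$ be a dimer tree algebra with an admissible $G$-action, and let $B$ be the basic algebra of $AG$. There is an equivalence $\Psi\colon\arcp\to\scmp B$ that sends 2-pivots to irreducible morphisms and meshes to Auslander-Reiten triangles, and that has the following properties for all 2-arcs $\zgg,\zdd$.

{\rm(a)} $\hom(\Psi\zgg,\Psi\zdd[1])=e(\zgg,\zdd)$.

{\rm(b)} $\Psi R\zgg\cong\zO\Psi\zgg$ and $\Psi R^2\zgg\cong\tau^{-1}\Psi\zgg$.

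{\rm(c)} $\Psi\tilde\rho(x)\cong\rad P(x)$ for every vertex $x$ of $B$, where the two loops of a fixed vertex are assigned to its two copies in the appropriate order.

{\rm(d)} $\Psi\zgg$ is the cokernel of a morphism of projective $B$-modules
\[\bigoplus_xP(x)^{e(\tilde\rho(x),\zgg)}\longrightarrow\bigoplus_xP(x)^{e(\zgg,\tilde\rho(x))}.\]
\end{thm}

\begin{proof}
Let $\Psi$ be the composition of the Baur-Marsh equivalence with that of Theorem~\ref{thm D}. It identifies the translation quiver of 2-arcs with the Auslander-Reiten quiver, and it sends \eqref{eq arcs} to \eqref{eq section}. Every 2-arc is a $\tau$-translate of one in \eqref{eq arcs}, and $\tau=[2]$ commutes with $F$ and $H$. Therefore, for any lift $\zg$ of $\zgg$,
\begin{equation}\label{eq Psi}
\begin{array}{lll}
FM_\zg\cong\Psi\zgg,&H\Psi\zgg\cong M_\zg\oplus M_{R^N\zg}\quad&\text{if $\zgg$ is not a loop,}\\[2pt]
FM_\zg\cong\Psi(a,a)^+\oplus\Psi(a,a)^-,\quad&H\Psi\zgg\cong M_\zg&\text{if $\zgg=(a,a)^\pm$.}
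\end{array}
\end{equation}
For $\zg=\rho(x)$, we have $FM_\zg\cong FS(x)[-1]$, and (c) follows.

(a) If one of the two arcs is not a loop, then its object is of the form $FM_\zg$. Adjunction, \eqref{eq Psi} and Theorem~\ref{thm A} then give \eqref{eq lifts}. For two loops, let $L=\Psi(a,a)^\eta$ and $L'=\Psi(a,a)^{-\eta}$, and put
\[f(t)=\hom(L,\tau^tL[1])=\hom(\tau^{t-1}L,L),\qquad f'(t)=\hom(L,\tau^tL'[1])=\hom(\tau^{t-1}L',L).\]
Let $\zg$ be the diameter at $a$. By adjunction, $f(t)+f'(t)=e(\zg,R^{-2t}\zg)$. For $0\le t<N$, this is $1$ if $1\le t\le r$ and $0$ otherwise. In particular, $f(1)=1$. Now let $1\le t<r$. The Auslander-Reiten triangles starting at $\tau^tL$ and $\tau^tL'$ have the same middle term. Apply \eqref{eq mesh} to both, with $V=L$. The terms $\iota$ vanish, as one sees by applying $H$, because $N$ divides neither $2t$ nor $2t+1$. Hence $f(t)+f(t+1)=f'(t)+f'(t+1)$. So $f$ and $f'$ alternate on $1,\dots,r$, which is \eqref{eq loops}.

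(b) The formula for $R^2$ holds because $R^2=\tau^{-1}$ on 2-arcs. If $\zgg$ is not a loop, the formula for $R$ follows from \eqref{eq Psi} and Theorem~\ref{thm A}. For $L$ as above, they show that $\zO L$ corresponds to a loop at $a+1\equiv a-2r$. Since $\Hom(L,\zO L[1])\ne0$, part (a) shows that its sign is $(-1)^{r-1}\eta$. This is the definition of $R$.

(d) Take a minimal projective presentation $P_1\to P_0$ of the indecomposable Cohen-Macaulay module $M$ that represents $\Psi\zgg$. By (C2) and duality, the multiplicities of $P(x)$ in $P_0$ and $P_1$ are
\[\hom(M,\rad P(x)[1])\qquad\text{and}\qquad\hom(M,\rad P(x)[2])=\hom(\rad P(x),M[1]).\]
Now apply (a) and (c).
\end{proof}

\begin{remark}
The order in part (c) can be read off from the quiver of $B$. By (a) and (C1), the inequality $e(\tilde\rho(x),\tilde\rho(y))\ne0$ forces an arrow between $x$ and $y$. In the description of \cite{SS3}, the fixed vertices are the ends of an arrow $i\to j$, their diameters cross, and the only arrows among their four copies are $i^+\to j^+$ and $i^-\to j^-$. So $\tilde\rho(j^+)$ is the one of its two loops that crosses $\tilde\rho(i^+)$. This determines the order up to exchanging all signs, which is an automorphism of $\arcp$.
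\end{remark}

\section{An example}

Consider the quiver of \cite[Section 7.1]{SS3}. Its faces are the triangles
\[1\to2\to3\to1,\qquad 1\to4\to3\to1,\qquad 2\to3\to5\to2\]
and their images under $\zs$, which fixes $1$ and $2$ and sends $3,4,5$ to $3',4',5'$. Take $o=5$, so that $\za_0$ is the arrow $5\to2$. The cycle paths of $\za_1,\dots,\za_4$ are as follows.
\[
\begin{array}{c|l|c|c}
k&\text{cycle path of }\za_k&\wt(\za_k)&n_k\\\hline
1&3\to5\to2&2&2\\
2&4'\to3'\to1\to2\to3\to5&1&3\\
3&1\to4'\to3'&2&5\\
4&5'\to2\to3'\to1\to4'&2&7
\end{array}
\]
Since $\za_4=\zs\za_0$, we have $N=7$. The terms $P_7,\dots,P_0$ of the complex are
\[P(5')\to P(4')\to P(1)\to P(3')\to P(5)\oplus P(4')\to P(3)\to P(2)\to P(5),\]
and the others are given by $P_{n+7}=\zs P_n$. Reading off where each projective occurs, we find
\[\rho(1)=(5,12),\quad\rho(2)=(1,8),\quad\rho(3)=(2,11),\quad\rho(4)=(10,13),\quad\rho(5)=(0,3).\]
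After adding 5 to all labels, these are the radical lines of \cite[Section 7.1]{SS3}. Here $r=3$, the object $T$ is induced from the 2-diagonals $(0,3),(0,5),(0,7)$, and $\scmp AG$ is the 2-cluster category of type $\mathbb{D}_4$.

\end{document}
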